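\documentclass[aps,prapplied,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}

\title{Exact Pound--Drever--Hall Feedforward for Trapped-Ion Optical Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The servo bump of a cavity-locked laser degrades optical-qubit gates driven near the bump frequency. Pound--Drever--Hall (PDH) feedforward was recently used to lower the bump of a 1762~nm barium-ion qubit laser by 15~dB. Existing PDH feedforward treats the error signal as linear in the laser phase. We prove that, for any filter and any delay, this caps the suppression of a Gaussian bump of rms phase $\sigma$ at $1+8\sqrt3/\sigma^4$. The cap is 23.5~dB for $\sigma=0.5$~rad, a size suggested by the barium data. We then remove it. Demodulating the photocurrent at two harmonics and integrating two equations for the cavity field returns the laser phase exactly, for excursions of any size and with no limit from the cavity linewidth. We bound the effects of shot noise and finite modulation frequency without expanding in the phase noise. For the same bump, with $100~\mu$W of detected power and 40~MHz modulation, the bounds guarantee 61~dB of suppression and a $\pi$-gate infidelity below $3.1\times10^{-7}$. The best linear feedforward leaves at least $8.8\times10^{-4}$ at leading order. With a 0.2\% actuator error, our figures become 49~dB and $3.4\times10^{-6}$. A variant for single-qubit gates needs neither a delay fiber nor a correcting modulator. All results are analytical and have not been tested experimentally.
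\end{abstract}

\maketitle

\section{Introduction}

An optical qubit in a trapped ion takes its phase reference from the laser that drives it. Locking that laser to a cavity by the Pound--Drever--Hall (PDH) method~\cite{drever} narrows the line, but the delay of the loop leaves excess noise near the unity-gain frequency. This servo bump causes gate errors when it overlaps the Rabi frequency or a motional frequency~\cite{jiang,nakav,akerman,semenin}.

Three families of remedies are in use.

\textbf{(i) Cavity filtering.} Light transmitted by a cavity of half-width $\gamma$ carries weak phase noise reduced by $\gamma^2/(\gamma^2+\omega^2)$ at angular offset $\omega$~\cite{hald,akerman}. Little power is transmitted.

\textbf{(ii) Changing the lock.} Liu \emph{et al.}~\cite{liu} placed a Smith predictor in the PDH loop and lowered the bump by 14~dB. Nakamura \emph{et al.}~\cite{nakamura} used an optoelectronic oscillator in place of the PDH lock. They rejected a 20~kHz test tone by about 60~dB with feedforward on a radio-frequency beat note.

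\textbf{(iii) Feedforward on the locked laser.} The residual phase is measured and then subtracted from a delayed beam. The sensor can be a beat with the cavity transmission~\cite{li} or an unbalanced interferometer~\cite{denecker}. Chao \emph{et al.}~\cite{chao24} showed that the PDH error signal itself can serve, and that the ideal small-signal result equals cavity filtering. With adaptive gain they reached 54~dB for a weak tone at 2~MHz~\cite{chao25}. Jia \emph{et al.}~\cite{jia} avoided the cavity-linewidth limit by using a second, cleaner laser as the reference, again for small phase excursions.

Gao \emph{et al.}~\cite{gao} brought PDH feedforward to the 1762~nm qubit of ${}^{138}\mathrm{Ba}^+$. They suppressed a bump at 132~kHz by 15~dB. The Rabi coherence time rose from 3.69 to $21.73~\mu$s, and the $\pi$-pulse transfer from 0.641 to 0.870. A coherence time of half a Rabi period, however, indicates phase excursions of a sizable fraction of a radian. The PDH signal is a sine of the phase, so the small-signal records of Refs.~\cite{chao24,chao25} need not carry over.

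In this work we show that they cannot carry over, and we construct a feedforward that is free of both the sine distortion and the cavity-filtering limit. It uses the same reflected beam and leaves the feedback loop in place. The added information is in the second harmonic of the photocurrent, which is normally discarded.

We first describe the PDH signal, the ceiling on linear feedforward, and the exact reconstruction. We next bound the residual phase of a causal implementation with shot noise and convert it into a bound on the gate error. We then evaluate the bounds for the barium qubit and discuss their scope. The longer derivations are in the appendices.

\section{Methods}

\subsection{PDH signal at arbitrary phase excursion}

Let $u(t)=|u|e^{i\phi}$ be the laser envelope in the frame of the cavity resonance. An electro-optic modulator (EOM) multiplies it by $e^{i\mu}$, where $\mu=\beta\sin\omega_mt$ and $\omega_m=2\pi f_m$. As in Refs.~\cite{chao24,gao}, we take the modulation sidebands to be fully reflected. The field stored in the cavity is then proportional to $J_0a$, where $J_k=J_k(\beta)$ are Bessel functions and
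\begin{equation}
\dot a=\gamma(u-a).
\label{eq:cavity}
\end{equation}
The reflected field is $-ue^{i\mu}+\eta J_0a$, where $\eta=1$ for critical coupling. Define
\begin{equation}
z=a^*u,\qquad p=|a|^2,\qquad \theta=\arg a .
\end{equation}
If $N$ is the incident photon flux times the detection efficiency, the mean photocurrent in counts per second is
\begin{equation}
I=N\big(|u|^2+\eta^2J_0^2p\big)-g\Rea\big(ze^{i\mu}\big),
\label{eq:I}
\end{equation}
with $g=2N\eta J_0$.

The $\sin\omega_mt$ component of $I$ is $2gJ_1\Ima z$, the usual error signal. The $\cos2\omega_mt$ component is $-2gJ_2\Rea z$. Hence the reference waveform
\begin{equation}
\ell(t)=-\frac{\cos2\omega_mt}{J_2}+i\,\frac{\sin\omega_mt}{J_1}
\end{equation}
extracts both quadratures. For fixed $u$ and $a$, the average of $\ell I$ over one period is
\begin{equation}
Z=gz .
\label{eq:Zideal}
\end{equation}

Throughout, power spectral densities (PSDs) are two-sided and per hertz, and $\|X\|_k=\langle|X|^k\rangle^{1/k}$. We write $\hat\phi$ for the applied correction and $r=\phi-\hat\phi$ for the residual phase.

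\subsection{Ceiling on linear feedforward}

For a narrow cavity, $a$ is constant and the error signal is proportional to $\sin\phi$. Refs.~\cite{chao24,chao25,gao} derive the method in this limit. Their controllers, cables and amplifiers all act as linear filters on this signal.

As in Ref.~\cite{gao}, let $\phi$ be zero-mean, stationary and Gaussian. Denote its autocorrelation by $R$, its PSD by $S$, and its variance by $\sigma^2$. A Gaussian bump of center $f_b$ and width $w$ has
\begin{equation}
S(f)=\frac{\sigma^2}{2}\big[G_w(f-f_b)+G_w(f+f_b)\big],
\label{eq:bump}
\end{equation}
where $G_w$ is the centered normal density of standard deviation $w$.

\textbf{Result 1.} \emph{Let $\hat\phi$ be the output of any linear time-invariant filter, causal or not, whose input is $\sin\phi$. Then}
\begin{equation}
S_r(f)\ge\frac{S(f)D(f)}{S(f)+D(f)},
\label{eq:floor}
\end{equation}
\emph{where $D$ is the Fourier transform of $\sinh R-R$. For the bump of Eq.~\eqref{eq:bump}, at every frequency,}
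\begin{equation}
\frac{S(f)}{S_r(f)}\le1+\frac{8\sqrt3}{\sigma^4}.
\label{eq:ceiling}
\end{equation}

Appendix~\ref{app:ceiling} gives the proof. The cubic term of the sine mixes three bump frequencies back into the bump, where no filter can separate the product from the signal. A suppression of 40~dB requires $\sigma<0.20$~rad, and 54~dB requires $\sigma<0.087$~rad. Second-order gate errors are integrals of $S_r$ against nonnegative weights, so Eq.~\eqref{eq:ceiling} also caps their improvement.

\subsection{Exact phase reconstruction}

The argument of $Z$ is $\phi-\theta$, without distortion. Feeding it forward would leave the cavity phase $\theta$ on the light, which is the cavity-filtering limit. To pass this limit we also recover $\theta$, using
\begin{subequations}
\label{eq:observer}
\begin{align}
\dot P&=2\gamma\,(\Rea Z-P),\\
\dot\Theta&=\gamma\,\frac{\Ima Z}{\max(P,P_0)},\\
\hat\phi&=\arg Z+\Theta .
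\end{align}
\end{subequations}
The threshold $P_0=ga_0^2$, with $0<a_0<1$, guards the division if the cavity empties.

\textbf{Result 2.} \emph{Let $u$ be any continuous nonvanishing envelope for which $|a|\ge a_0$, and let $Z=gz$. Once the initial value of $P$ has decayed, at rate $2\gamma$,}
\begin{equation}
\hat\phi(t)=\phi(t)+\mathrm{const}\pmod{2\pi}.
\end{equation}

To prove this, multiply Eq.~\eqref{eq:cavity} by $a^*$. Since $a^*\dot a=\dot p/2+ip\dot\theta$, the real and imaginary parts give
\begin{equation}
\dot p=2\gamma(\Rea z-p),\qquad \dot\theta=\gamma\,\frac{\Ima z}{p}.
\label{eq:polar}
\end{equation}
By the first equation, $P-gp$ decays as $e^{-2\gamma t}$. Once $P=gp$, the second gives $\dot\Theta=\dot\theta$. Adding $\arg Z=\phi-\theta$ completes the proof.

No assumption was made about the size, spectrum or statistics of $\phi$. The gain $g$ cancels, and fluctuations of $|u|$ do not leak into $\hat\phi$. Apart from the threshold, the only parameters needed are $\gamma$ and the relative gain of the two harmonics.

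\subsection{Proposed stabilization setup}

A photodiode samples the cavity reflection, and a digital processor evaluates Eq.~\eqref{eq:observer}. The phase $-\hat\phi$ is applied to the main beam after a fiber that matches the processing time.

A real demodulator must separate the harmonics while $z$ varies. We use
\begin{align}
Z(t)&=\int ds\,K(s)\,\ell(t-s)\,[I+\xi](t-s),
\label{eq:Z}\\
K(s)&=\tfrac43b(s)-\tfrac16\big[b(s-T)+b(s+T)\big].
\label{eq:K}
\end{align}
Here $\xi$ is the detection noise, $T=1/f_m$, and $b$ is the fourfold convolution of a centered box of width $T$ and unit area. This is the standard cubic-spline quasi-interpolation kernel~\cite{deboor}. It vanishes for $|s|>3T$, so an optical delay of $3T$ plus the electronic latency makes the scheme causal.

The relative gain can be calibrated from the data, in the manner of Heydemann's ellipse fit~\cite{heydemann}. Suppose the two channels return $X=g_2\Rea z$ and $Y=g_1\Ima z$. For $|u|=1$ we have $|z|^2=p$ and $P=g_2p$, so
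\begin{equation}
X^2+(g_2/g_1)^2\,Y^2=g_2P .
\end{equation}
This relation is linear in the unknowns $(g_2/g_1)^2$ and $g_2$. It determines both whenever $Y^2/P$ varies in time.

\section{Residual phase with finite bandwidth and shot noise}
\label{sec:residual}

We now take $|u|=1$ and let $\phi$ be stationary but not necessarily Gaussian. The phase of the modulation is taken to be uniformly random, so that all signals are stationary. Given the laser trajectory, $\xi$ is modeled as zero-mean Gaussian white noise of intensity at most $S_I$. This neglects any part of $\xi$ that the feedback writes onto the laser. There is no such part if the feedforward has its own photodiode. For shot noise, Eq.~\eqref{eq:I} gives $S_I=N(1+\eta J_0)^2$.

Two properties of the laser enter. One is a bound $M$ on the $\|\cdot\|_4$ norms of the fourth time derivatives of $z$ and $p$. The other is the probability $q$ that $\Rea a<a_0$. Appendix~\ref{app:numbers} bounds both for Gaussian noise. With $\Lambda^2=J_1^{-2}+J_2^{-2}$, set
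\begin{align}
S_e&=\Lambda^2S_I/g^2,\\
E_d&=\tfrac1{16}\Lambda\big(1+\tfrac12\eta J_0\big)MT^4,\\
E&=E_d+3^{1/4}\sqrt{S_ef_m}.
\end{align}

\textbf{Result 3.} \emph{Under Eqs.~\eqref{eq:observer} and \eqref{eq:Z}, the residual phase is $r=n+\rho+r_s$ modulo $2\pi$. The three terms satisfy $\|n\|_4\le E/a_0$ and}
\begin{align}
S_n(f)&\le S_0\equiv S_e/a_0^2,
\label{eq:S0}\\
\|\rho\|_2&\le\delta\equiv\frac{E_d}{a_0}+\frac{\pi E^2}{a_0^2}+\pi\sqrt q,
\label{eq:delta}\\
\|\dot r_s\|_2&\le\nu\equiv\frac{\gamma}{a_0^2}\Big[\Big(1+\frac1{a_0}\Big)E+3\sqrt q\Big].
\label{eq:nu}
\end{align}

The proof is in Appendices~\ref{app:demod} and \ref{app:residual}. The term $n$ is a flat detection floor, $\rho$ is a small remainder, and $r_s$ is a slow phase whose rms frequency is at most $\nu$. By the triangle inequality, the rms residual in a band $f_1\le|f|\le f_2$ is at most
\begin{equation}
\sqrt{2S_0(f_2-f_1)}+\delta+\frac{\nu}{2\pi f_1}.
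\label{eq:band}
\end{equation}

At fixed $\sigma$, the first two sources of error shrink as $f_m$ and $N/f_m$ grow, and $q$ falls exponentially as the cavity narrows. The residual therefore has no floor set by $\sigma$, in contrast to Eq.~\eqref{eq:floor}.

Any further phase error of rms value $\chi$ can be included in $\rho$ by replacing $\delta$ with $\delta+\chi$. For example, a fractional error $\kappa$ in the actuator gain gives $\chi\simeq\kappa\sigma$. A timing error $\Delta\tau$ gives $\chi\simeq\|\dot\phi\|_2\Delta\tau$.

\section{Finite-time gate error}

\subsection{Gates driven by the corrected beam}

A resonant pulse with complex Rabi envelope $c(t)$ and duration $t_g$ has the Hamiltonian ($\hbar=1$)
\begin{equation}
H[r]=\tfrac12\big[\Rea(ce^{ir})\,\sigma_x+\Ima(ce^{ir})\,\sigma_y\big].
\label{eq:H}
\end{equation}
We let the qubit frame follow the slow phase, so that $\dot r_s$ acts as a detuning. The average gate infidelity is $\epsilon=(3-\operatorname{Tr}M_I)/6$, where $M_I$ is the Pauli-transfer matrix of the averaged error~\cite{gao}.

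\textbf{Result 4.} \emph{Under the conditions of Result~3, any predetermined pulse of area $A=\int|c|\,dt$ has $\epsilon\le\mathcal B^2/6$, where}
\begin{equation}
\begin{split}
\mathcal B={}&\Big(S_0\int|c|^2dt\Big)^{1/2}+A\delta+\nu t_g\\
&+\Big(\frac A2+\frac{A^2}4\Big)\frac{E^2}{a_0^2}.
\end{split}
\label{eq:gate}
\end{equation}

The derivation in Appendix~\ref{app:gate} keeps all orders in the noise. For a square $\pi$ pulse of Rabi frequency $\Omega=2\pi f_R$, one has $A=\pi$, $t_g=\pi/\Omega$ and $\int|c|^2dt=\pi\Omega$. The bound is smooth in $\Omega$ and has no resonance at the bump.

\subsection{Feedforward through correction pulses}

A fiber EOM limits the usable power, particularly at visible wavelengths~\cite{gao}. For single-qubit gates, an exact phase record allows the EOM and the delay fiber to be dropped. The ion is driven by uncorrected light. The controller computes the rotation that actually occurred and repairs it with a weaker pulse. That pulse is noisy too, but its error is proportional to its smaller area.

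Let $V$ be the target rotation of the Bloch sphere. Let $R_k$ be the rotation accumulated after $k$ pulses, with $R_0$ the identity. Define $\bm m_k=R_kV^{-1}\bm e_z$ and call its polar angle $\alpha_k$. Pulse $k+1$ is a square pulse of fixed duration and area $\alpha_k$. Its phase is chosen so that, without noise, it would carry $\bm m_k$ to $\bm e_z$. The controller may wait for any length of time between pulses.

\textbf{Result 5.} \emph{For any phase trajectory, let $\bar\phi$ be the time average of $|\phi|$ over the first $L$ pulses. The realized gate equals $V$ followed by a known rotation about $z$, with infidelity}
\begin{equation}
\epsilon\le\tfrac16\,\alpha_0^2\,\bar\phi^{\,2L}.
\label{eq:pulses}
\end{equation}

The proof is in Appendix~\ref{app:pulses}. The known $z$ rotation is absorbed into the phases of later pulses~\cite{mckay}. For a Gaussian bump, $\bar\phi$ tends to $\sigma\sqrt{2/\pi}$, so the error falls exponentially whenever $\sigma<1.25$~rad. The controller knows $\alpha_k$ and can stop at a preset error.

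If the record is imperfect, Eq.~\eqref{eq:pulses} holds for the computed rotation, with $\hat\phi$ in place of $\phi$. The true rotation then differs from the computed one by an angle of at most $\int|c||r|\,dt$.

\section{Impact on the ion qubit}

\subsection{Parameters}

From Ref.~\cite{gao} we take the 1762~nm wavelength, the 1~kHz cavity linewidth ($\gamma/2\pi=500$~Hz) and $f_b=132$~kHz. We assume the bump of Eq.~\eqref{eq:bump} with $w=30$~kHz and $\sigma=0.5$~rad, which gives $S(f_b)=1.66\times10^{-6}~\mathrm{rad^2/Hz}$.

For comparison, inserting the measured $T_2=3.69~\mu$s into the long-time relation $T_2^{-1}=\Omega^2S(f_R)/4$ of Ref.~\cite{gao} gives $1.58\times10^{-6}~\mathrm{rad^2/Hz}$. That relation is only approximate for so fast a decay. Our parameters therefore reproduce the scale of the noise and are not a fit.

For the readout we choose $\beta=1.5$, $\eta=1$, $a_0=1/2$ and $f_m=40$~MHz. We assume shot-noise-limited detection of $100~\mu$W, so that $N=8.87\times10^{14}~\mathrm{s^{-1}}$. The modulation is faster than the 5~MHz of Ref.~\cite{gao}. Both the frequency and the power are comparable to those of Refs.~\cite{chao24,chao25}.

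\subsection{Predicted performance}

Appendix~\ref{app:numbers} evaluates the constants of Result~3:
\begin{align}
S_0&\le2.15\times10^{-13}~\mathrm{rad^2/Hz},&E&\le1.95\times10^{-3},\nonumber\\
\delta&\le8.1\times10^{-5}~\mathrm{rad},&\nu&\le74~\mathrm{s^{-1}}.
\label{eq:values}
\end{align}
Between 102 and 162~kHz the bump has an rms phase of 0.413~rad. Equation~\eqref{eq:band} limits the residual in this band to $3.6\times10^{-4}$~rad, a suppression of more than 61~dB. This exceeds the linear ceiling by 37~dB and the cavity-filtering value at the bump by 12~dB. The slow term has an rms frequency below 12~Hz, compared with a laser linewidth of about 100~Hz.

\begin{table}[t]
\caption{Bump suppression and $\pi$-pulse error at 132~kHz. The first row is measured, and its error is the state-transfer error from all causes. The other rows are calculated for the model bump. The cavity-filter entry is the small-signal value.}
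\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme&Suppression&Error\\
\hline
Gao \emph{et al.}~\cite{gao}&15~dB&0.13\\
Best linear feedforward&$\le23.5$~dB&$\ge8.8\times10^{-4}$\footnote{At second order in the residual phase.}\\
Cavity filter&48.4~dB&---\\
This work, $\chi=10^{-3}$&$\ge49$~dB&$\le3.4\times10^{-6}$\\
This work, $\chi=0$&$\ge61$~dB&$\le3.1\times10^{-7}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} adds the gate errors. With the Rabi frequency on the bump, the bound of Result~4 is more than 2000 times below the error of the best linear feedforward. It stays below $1.1\times10^{-6}$ for all $f_R$ from 20 to 450~kHz, the range studied in Ref.~\cite{gao}.

The row with $\chi=10^{-3}$~rad allows for a 0.2\% mismatch in the actuator. This is the accuracy implied by the 54~dB of Ref.~\cite{chao25} at its optimized frequency. The advantage in gate error is then still a factor of 250, and the bound stays below $5.3\times10^{-6}$ over the same range.

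For the correction-pulse variant, $\sigma=0.5$~rad corresponds to $\bar\phi\simeq0.4$. At $\bar\phi=0.4$, nine pulses bring Eq.~\eqref{eq:pulses} below $1.2\times10^{-7}$, before readout error. The cost is a gate about nine times longer, plus the waiting times.

\section{Discussion}

Several ingredients have earlier sources. Recovering a phase from the first two harmonics of a modulated interference signal is the phase-generated-carrier method of fiber sensing~\cite{dandridge,christian}. There the reference arm is independent of the signal. Here the reference is the stored field, which the noisy laser itself drives, and Eq.~\eqref{eq:observer} is needed to undo that coupling. In the small-signal limit this step reduces to the familiar correction for the cavity pole in PDH noise measurements~\cite{schmid}. Other work has widened the static linear range of the PDH signal for locking~\cite{miyoki}. Result~1 applies Bussgang's decomposition~\cite{bussgang}. Correcting a qubit from a simultaneous noise measurement has been demonstrated with spectator atoms~\cite{singh}. To our knowledge, the ceiling of Eq.~\eqref{eq:ceiling}, the exact PDH feedforward with its error bounds, and the convergent pulse sequence are new.

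The ceiling applies to a sine discriminator followed by a linear filter. It does not apply when a beat note directly drives a frequency shifter or mixer~\cite{koke,nakamura}, and we claim no practical advantage over those architectures. It is also consistent with the measurements of Ref.~\cite{chao25}, which concern weak noise. We do not claim that it explains the 15~dB of Ref.~\cite{gao}, although it would reach that value at $\sigma=0.82$~rad.

Our figures are guarantees within a model. The example contains only the bump. A noise pedestal extending up to $f_m$ would not be removed and is not covered by the numbers. We also omit residual amplitude modulation, photodiode nonlinearity, fiber noise, and sideband leakage into the cavity, which is of order $\gamma/\omega_m\sim10^{-5}$. These effects contribute to $\chi$ or to the slow phase and must be measured. The gate errors count laser phase noise only.

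Two experimental checks follow. Raising the servo gain should drive conventional feedforward toward the $\sigma^{-4}$ ceiling and leave the present scheme largely unaffected. The residual spectrum can also be inserted into existing analyses of M{\o}lmer--S{\o}rensen gates~\cite{nakav,semenin}, which we have not treated.

\section{Conclusion}

Linear PDH feedforward cannot suppress a Gaussian servo bump by more than $1+8\sqrt3/\sigma^4$. The second harmonic of the photocurrent, together with a two-variable model of the cavity, removes both this ceiling and the cavity-filtering limit. For a bump on the scale reported for the barium qubit, the scheme provably gives at least 61~dB of suppression with an ideal actuator and 49~dB with a 0.2\% mismatch. The corresponding $\pi$-gate errors are two to three orders of magnitude below those of any linear PDH feedforward. An experimental demonstration remains to be done.

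\section*{Data Availability}

No data were generated. All numbers follow from the stated formulas.

\appendix

\section{Derivation of the linear ceiling}
\label{app:ceiling}

Write $\phi_1=\phi(t)$ and $\phi_2=\phi(t+\tau)$. Gaussian averages give
\begin{align}
\langle\sin\phi_1\sin\phi_2\rangle&=\tfrac12\langle\cos(\phi_1-\phi_2)-\cos(\phi_1+\phi_2)\rangle\nonumber\\
&=e^{-\sigma^2}\sinh R(\tau),\\
\langle\phi_1\sin\phi_2\rangle&=e^{-\sigma^2/2}R(\tau).
\end{align}
Hence $d=e^{\sigma^2/2}\sin\phi-\phi$ is uncorrelated with $\phi$ at all lags, and its autocorrelation is $\sinh R-R$. Absorb the constant $e^{\sigma^2/2}$ into the filter response $F(f)$. The filter input is then $\phi+d$, and
\begin{align}
S_r&=|1-F|^2S+|F|^2D\nonumber\\
&=\frac{SD}{S+D}+(S+D)\Big|F-\frac{S}{S+D}\Big|^2 .
\end{align}
This proves Eq.~\eqref{eq:floor}.

Every power of $R$ has a nonnegative Fourier transform, so $D$ is at least the transform of $R^3/6$. For the bump,
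\begin{equation}
R=\sigma^2e^{-2\pi^2w^2\tau^2}\cos2\pi f_b\tau .
\end{equation}
Use $\cos^3x=(3\cos x+\cos3x)/4$ and drop the nonnegative contribution at $\pm3f_b$:
\begin{equation}
D(f)\ge\frac{\sigma^6}{16}\big[G_{\sqrt3w}(f-f_b)+G_{\sqrt3w}(f+f_b)\big].
\end{equation}
Since $G_{\sqrt3w}\ge G_w/\sqrt3$ everywhere, $D\ge\sigma^4S/(8\sqrt3)$. Equation~\eqref{eq:ceiling} follows from $S/S_r\le1+S/D$.

\section{Demodulation error}
\label{app:demod}

With $y=\omega T/2$ and $\sinc y=\sin y/y$, the transform of the kernel is
\begin{equation}
\tilde K(\omega)=\big(1+\tfrac23\sin^2y\big)\sinc^4y .
\end{equation}
We need three properties.

First, $\tilde K=1+O(\omega^4)$, and $\tilde K$ has fourth-order zeros at the nonzero multiples of $\omega_m$. Therefore, for all integers $k$ and for $0\le j\le3$,
\begin{equation}
\int ds\,K(s)\,s^je^{ik\omega_ms}=\delta_{j0}\delta_{k0}.
\label{eq:moments}
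\end{equation}

Second, $0\le\tilde K\le1$. For $|y|\le\pi$ this follows from $\sinc y\le e^{-y^2/6}$. For $|y|>\pi$ we have $\tilde K\le5/(3\pi^4)$. Consequently
\begin{equation}
\int K^2ds\le\int\tilde K\,df=K(0)=\frac5{6T}<f_m .
\end{equation}

Third, $b$ has second moment $T^2/3$ and fourth moment $3T^4/10$, so
\begin{equation}
\int|K|s^4ds\le\Big[\frac43\cdot\frac3{10}+\frac13\Big(\frac3{10}+2+1\Big)\Big]T^4=\frac32T^4 .
\end{equation}

Write $Z/g=z+e$ with $e=e_d+e_n$, where $e_n$ is the contribution of $\xi$. For $|u|=1$,
\begin{equation}
I/g=\mathrm{const}+\tfrac12\eta J_0p-\Rea(ze^{i\mu}).
\end{equation}
In Eq.~\eqref{eq:Z}, expand $p(t-s)$ and $z(t-s)$ to third order in $s$. By Eq.~\eqref{eq:moments}, only the zeroth-order terms survive, each multiplied by the period average of its periodic factor. They give exactly $z(t)$.

Each Taylor remainder has $\|\cdot\|_4$ norm at most $Ms^4/24$, and $|\ell|\le\Lambda$. Minkowski's inequality and the third property then give $\|e_d\|_4\le E_d$.

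Now condition on the laser trajectory and the modulation phase. For any complex test function $\psi$,
\begin{equation}
\Big\langle\Big|\int\psi e_n\,dt\Big|^2\Big\rangle\le S_e\int|K*\psi|^2dt\le S_e\int|\psi|^2dt .
\label{eq:test}
\end{equation}
Likewise $\langle|e_n|^2\rangle\le S_e\int K^2ds\le S_ef_m$. A zero-mean complex Gaussian variable obeys $\langle|e_n|^4\rangle\le3\langle|e_n|^2\rangle^2$. Hence $\|e_n\|_4\le E-E_d$ and $\|e\|_4\le E$.

\section{Derivation of the residual-phase bounds}
\label{app:residual}

We use the following inequality, valid for all complex $x$:
\begin{equation}
|\Arg(1+x)-\Ima x|\le\pi|x|^2 .
\label{eq:arg}
\end{equation}
For $|x|\le1/\sqrt2$, the series of $\log(1+x)$ bounds the left side by $|x|^2/[2(1-|x|)]$, which suffices. For larger $|x|$, the two terms never have opposite signs, so it is enough to bound each one. We have $|\Ima x|\le\pi|x|^2$. Also, $|\Arg(1+x)|$ is at most $\pi/2$ for $|x|<1$ and at most $\pi$ otherwise.

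Let $\mathcal G$ be the event $\Rea a\ge a_0$. On $\mathcal G$, $|z|=|a|\ge a_0$. Define
\begin{equation}
\bar\theta=\arctan\frac{\Ima a}{\max(\Rea a,a_0)},\qquad r_s=\bar\theta-\Theta .
\end{equation}
Let $r_f$ be $\phi-\bar\theta-\arg Z$, reduced to $[-\pi,\pi)$. Then $r=r_f+r_s$ modulo $2\pi$. On $\mathcal G$ we have $\bar\theta=\theta$ and $r_f=-\Arg(1+e/z)$.

\emph{Fast part.} Put $n=-\Ima(e_n/z)$ on $\mathcal G$ and $n=0$ elsewhere, and let $\rho=r_f-n$. Clearly $\|n\|_4\le E/a_0$. For real $h$, apply Eq.~\eqref{eq:test} with $\psi=h/z$ on $\mathcal G$ and $\psi=0$ elsewhere:
\begin{equation}
\Big\langle\Big(\int hn\,dt\Big)^2\Big\rangle\le S_0\int h^2dt .
\label{eq:ntest}
\end{equation}
This is equivalent to Eq.~\eqref{eq:S0}.

On $\mathcal G$, Eq.~\eqref{eq:arg} gives $|\rho|\le|e_d|/a_0+\pi|e|^2/a_0^2$. Elsewhere $|\rho|\le\pi$. Taking the rms value yields Eq.~\eqref{eq:delta}.

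\emph{Slow part.} Let $e_p=P/g-p$. By Eqs.~\eqref{eq:observer} and \eqref{eq:polar}, $e_p$ is $\Rea e$ passed through a low-pass filter with a positive kernel of unit area. Hence $\|e_p\|_2\le E$.

Let $\bar p=\max(P/g,a_0^2)$. On $\mathcal G$ we have $p\ge a_0^2$, so $|\bar p-p|\le|e_p|$. There
\begin{equation}
\frac{\dot r_s}{\gamma}=\frac{\Ima z}{p}-\frac{\Ima(z+e)}{\bar p}
=\frac{\Ima z}{p}\,\frac{\bar p-p}{\bar p}-\frac{\Ima e}{\bar p}.
\end{equation}
Since $|z|/p\le1/a_0$, this gives $|\dot r_s|\le\gamma(|e|+|e_p|/a_0)/a_0^2$.

Outside $\mathcal G$, note that $\bar\theta$ is a Lipschitz function of $a$ with constant $1/a_0$, and that $|\dot a|\le2\gamma$. Also $|\dot\Theta|\le\gamma(1+|e|)/a_0^2$. Thus $|\dot r_s|\le\gamma(3+|e|)/a_0^2$. Combining the two cases gives Eq.~\eqref{eq:nu}.

\section{Derivation of the gate-error bound}
\label{app:gate}

In the frame that follows $r_s$, the Hamiltonian is $H[n+\rho]-\dot r_s\sigma_z/2$. Let $U$ be its propagator, and let $U_n$ and $U_0$ be those of $H[n]$ and $H[0]$. Duhamel's formula gives
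\begin{equation}
\|U-U_n\|_{\rm op}\le\tfrac12\int\big(|c||\rho|+|\dot r_s|\big)dt .
\end{equation}
The rms value of the right side is at most $(A\delta+\nu t_g)/2$.

Let $W(t)=U_0^\dagger(H[n]-H[0])U_0$ be the perturbation in the toggling frame. Its norm is at most $|c||n|/2$. Applying Duhamel's formula twice,
\begin{equation}
\|U_n-U_0\|_{\rm op}\le\Big\|\int W\,dt\Big\|_{\rm op}+\frac18\Big(\int|c||n|\,dt\Big)^2 .
\end{equation}
The last term has rms value at most $A^2\|n\|_4^2/8$.

Since $|e^{in}-1-in|\le n^2/2$, we can write
\begin{equation}
W=\tfrac12|c|\,n\;\bm v\cdot\bm\sigma+W_2 ,
\end{equation}
where $\bm v(t)$ is a deterministic unit vector and $\|W_2\|_{\rm op}\le|c|n^2/4$. The integral of $W_2$ has rms norm at most $A\|n\|_4^2/4$. For the first term, apply Eq.~\eqref{eq:ntest} to each component of $|c|\bm v$. The mean-square norm of its integral is at most $\frac14S_0\int|c|^2dt$. Adding the four contributions shows that $\|U-U_0\|_{\rm op}$ has rms value at most $\mathcal B/2$.

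Finally, let $U_0^\dagger U$ be a rotation by the angle $\alpha$. Its Pauli-transfer matrix has trace $1+2\cos\alpha$, so its infidelity is $\frac23\sin^2(\alpha/2)$. Moreover,
\begin{equation}
\|U-U_0\|_{\rm op}=2|\sin(\alpha/4)|\ge|\sin(\alpha/2)| .
\end{equation}
Averaging gives $\epsilon\le\frac23(\mathcal B/2)^2=\mathcal B^2/6$.

\section{Convergence of the correction pulses}
\label{app:pulses}

During pulse $k$, the actual and the noiseless angular velocities differ by $|c||e^{i\phi}-1|\le|c||\phi|$. In the toggling frame of the noiseless pulse, the vector $\bm m$ therefore moves at a speed of at most $|c||\phi|$. The noiseless pulse ends at $\bm e_z$, so
\begin{equation}
\alpha_k\le\alpha_{k-1}\bar\phi_k ,
\end{equation}
where $\bar\phi_k$ is the average of $|\phi|$ over that pulse. The qubit does not evolve between pulses. The inequality of arithmetic and geometric means then gives
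\begin{equation}
\alpha_L\le\alpha_0\prod_{k=1}^L\bar\phi_k\le\alpha_0\bar\phi^{\,L}.
\end{equation}

The rotation $R_LV^{-1}$ takes $\bm e_z$ to $\bm m_L$. It is therefore a rotation about $z$, computable from the record, followed by a rotation through $\alpha_L$. The latter has infidelity $\frac23\sin^2(\alpha_L/2)\le\alpha_L^2/6$. The same speed estimate, applied to $\phi$ and $\hat\phi$, gives the stated bound for an imperfect record.

\section{Evaluation for a Gaussian bump}
\label{app:numbers}

\emph{Smoothness.} In the steady state,
\begin{equation}
a(t)=\int_0^\infty ds\,\gamma e^{-\gamma s}e^{i\phi(t-s)}.
\end{equation}
Both $z$ and $p$ are thus weighted averages of terms $e^{ix(t)}$, where $x$ is a difference of two time-shifted copies of $\phi$. Define $\varpi^8=\sigma^{-2}\int(2\pi f)^8S\,df$. Lyapunov's inequality gives $\|x^{(k)}\|_2\le2\sigma\varpi^k$ for $1\le k\le4$. We also have
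\begin{equation}
\begin{split}
\big|(e^{ix})^{(4)}\big|\le{}&|x^{(4)}|+4|\dot x\,x^{(3)}|+3\ddot x^2\\
&+6\dot x^2|\ddot x|+\dot x^4 .
\end{split}
\end{equation}
By H\"older's inequality, a product of $j$ zero-mean Gaussian factors has $\|\cdot\|_4$ norm at most $[(4j-1)!!]^{1/4}$ times the product of their rms values. With $\varsigma=2\sigma$, we may therefore take
\begin{equation}
M=\big(1.32\,\varsigma+22.5\,\varsigma^2+60.6\,\varsigma^3+37.8\,\varsigma^4\big)\varpi^4 .
\end{equation}
Our bump has $\varsigma=1$ and $\varpi/2\pi=151.8$~kHz, so $MT^4<4.0\times10^{-5}$.

\emph{Probability of a low cavity field.} The mean of $\Rea a$ is $e^{-\sigma^2/2}$. Represent $\phi$ as unit white noise passed through a filter of gain $\sqrt S$. By the Cauchy--Schwarz inequality, $\Rea a$ is a Lipschitz function of that white noise, with squared constant $\gamma S_{\max}/2$.

The Gaussian concentration inequality~\cite{blm} states that a $\lambda$-Lipschitz function of standard Gaussian variables falls below its mean by more than $h$ with probability at most $e^{-h^2/2\lambda^2}$. Hence
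\begin{equation}
q\le\exp\Big[-\frac{(e^{-\sigma^2/2}-a_0)^2}{\gamma S_{\max}}\Big].
\end{equation}
For our parameters the exponent is $-28.0$, so $q<10^{-12}$.

\emph{Constants.} At $\beta=1.5$ we have $J_0=0.5118$, $J_1=0.5579$ and $J_2=0.2321$. Then $\Lambda=4.667$, $S_e=47.5/N\le5.36\times10^{-14}~\mathrm{Hz^{-1}}$ and $E_d<1.5\times10^{-5}$. Equation~\eqref{eq:values} follows.

The three terms of Eq.~\eqref{eq:band} are 1.61, 0.81 and 1.16 in units of $10^{-4}$~rad. At $f_R=132$~kHz, the four terms of $\mathcal B$ are 7.49, 2.55, 2.81 and 0.62 in units of $10^{-4}$. Since $\mathcal B$ is convex in $\log f_R$, its maximum over a range lies at an endpoint. It is below $2.46\times10^{-3}$ at 20~kHz and below $1.79\times10^{-3}$ at 450~kHz. An extra error $\chi$ adds $\pi\chi$ to each value of $\mathcal B$.

\emph{Error of linear feedforward.} At second order in $r$, Eq.~\eqref{eq:H} gives for a square $\pi$ pulse
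\begin{align}
\epsilon&=\frac{\Omega^2}{6}\Big\langle\Big|\int_0^{\pi/\Omega}r\,e^{i\Omega t}dt\Big|^2\Big\rangle\nonumber\\
&=\frac{\pi^2}{6}\int df\,S_r(f)\,\sinc^2\frac{\pi(f-f_R)}{2f_R}.
\end{align}
Set $f_R=f_b$ and keep only the positive-frequency half of the bump. Using $\sinc^2y\ge1-y^2/3$ and Eq.~\eqref{eq:ceiling},
\begin{equation}
\epsilon\ge\frac{\pi^2\sigma^2}{12}\,\frac{1-\pi^2w^2/(12f_b^2)}{1+8\sqrt3/\sigma^4}>8.8\times10^{-4}.
\end{equation}
In the frame of Ref.~\cite{gao}, which follows the full laser phase, the integrand gains a factor $(f/f_R)^2$. The same estimate then gives $9.2\times10^{-4}$, so the floor holds in both frames.

\begin{thebibliography}{99}
\bibitem{drever} R. W. P. Drever \emph{et al.}, Appl. Phys. B \textbf{31}, 97 (1983).
\bibitem{jiang} X. Jiang, J. Scott, M. Friesen, and M. Saffman, Phys. Rev. A \textbf{107}, 042611 (2023).
\bibitem{nakav} H. Nakav, R. Finkelstein, L. Peleg, N. Akerman, and R. Ozeri, Phys. Rev. A \textbf{107}, 042622 (2023).
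\bibitem{akerman} N. Akerman, N. Navon, S. Kotler, Y. Glickman, and R. Ozeri, New J. Phys. \textbf{17}, 113060 (2015).
\bibitem{semenin} N. Semenin, K. Khabarova, and N. Kolachevsky, arXiv:2609.26912 (2026).
\bibitem{hald} J. Hald and V. Ruseva, J. Opt. Soc. Am. B \textbf{22}, 2338 (2005).
\bibitem{liu} J. Liu, X. Qi, X. Fan, S. Jin, and Y. Sun, arXiv:2610.31396 (2026).
\bibitem{nakamura} T. Nakamura \emph{et al.}, arXiv:2505.14956 (2025).
\bibitem{li} L. Li, W. Huie, N. Chen, B. DeMarco, and J. P. Covey, Phys. Rev. Applied \textbf{18}, 064005 (2022).
\bibitem{denecker} T. Denecker \emph{et al.}, Phys. Rev. A \textbf{111}, 042614 (2025).
\bibitem{chao24} Y.-X. Chao \emph{et al.}, Optica \textbf{11}, 945 (2024).
\bibitem{chao25} Y.-X. Chao \emph{et al.}, Phys. Rev. Applied \textbf{23}, L011005 (2025).
\bibitem{jia} C. Jia, Z.-X. Hua, Y.-X. Chao, and M. K. Tey, arXiv:2604.02218 (2026).
\bibitem{gao} J.-Y. Gao, J. Lee, M. Ahmadi, and M. Mukherjee, arXiv:2607.24050 (2026).
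\bibitem{deboor} C. de Boor, \emph{A Practical Guide to Splines} (Springer, New York, 1978).
\bibitem{heydemann} P. L. M. Heydemann, Appl. Opt. \textbf{20}, 3382 (1981).
\bibitem{mckay} D. C. McKay, C. J. Wood, S. Sheldon, J. M. Chow, and J. M. Gambetta, Phys. Rev. A \textbf{96}, 022330 (2017).
\bibitem{dandridge} A. Dandridge, A. B. Tveten, and T. G. Giallorenzi, IEEE J. Quantum Electron. \textbf{18}, 1647 (1982).
\bibitem{christian} T. R. Christian, P. A. Frank, and B. H. Houston, Proc. SPIE \textbf{2191}, 324 (1994).
\bibitem{schmid} F. Schmid, J. Weitenberg, T. W. H\"ansch, T. Udem, and A. Ozawa, Opt. Lett. \textbf{44}, 2709 (2019).
\bibitem{miyoki} S. Miyoki, S. Telada, and T. Uchiyama, Appl. Opt. \textbf{49}, 5217 (2010).
\bibitem{bussgang} J. J. Bussgang, MIT Research Laboratory of Electronics Technical Report No. 216 (1952).
\bibitem{singh} K. Singh \emph{et al.}, Science \textbf{380}, 1265 (2023).
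\bibitem{koke} S. Koke \emph{et al.}, Nat. Photonics \textbf{4}, 462 (2010).
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorem 5.6.
\end{thebibliography}

\end{document}
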